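\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Gres}{G^{\mathrm{res}}}
\newcommand{\Gmut}{G^{\mathrm{mut}}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title{Modifiers of mutation rate under fluctuating selection\\ of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a haploid population in which a modifier locus sets the
mutation rate at a second locus, whose fitness values are redrawn at a
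high rate. Baumdicker, Huss and Pfaffelhuber obtained a measure-valued
limit of this model when the fitness functions are uniformly Lipschitz
and the selection intensity $\sigma$ and the rate $\gamma$ of
environmental change satisfy $2\sigma^2/\gamma<1$. We prove the limit
theorem for all $\sigma$ and $\gamma$, on every compact metric type
space, and for every centred continuous random fitness function with a
second moment. We also construct the Fleming-Viot process whose
time-integrated fitness is an arbitrary c\`adl\`ag path, and show that its
law is continuous in that path. For two bi-allelic loci and symmetric
mutation, we prove that the higher mutation rate is favoured at every
selection strength. If the mutational bias exceeds $2:1$, strong
selection can reverse this advantage.
\end{abstract}

{\small\noindent\emph{AMS subject classification.} 92D15 (Primary); 60F17, 60J68, 60K37 (Secondary).\\
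\emph{Keywords and phrases.} Fleming-Viot process, fluctuating selection,
martingale problem, modifier theory, fixation probability.}

\section{Introduction}
An allele which raises the mutation rate, a \emph{mutator}, need not have
any fitness effect of its own. Without recombination, however, it shares
the fate of the mutations it causes. In a constant environment this
indirect selection lowers mutation rates \citep{KM74,LF86}. In a changing
environment it can act in either direction \citep{Gil81,Ish89}. In a
finite population, a natural way to measure it is to compare the fixation
probability of the mutator with its initial frequency.

\citet{BHP} describe this situation by a Fleming-Viot process whose
fitness function has size $N\sigma$ and is redrawn at rate $N^2\gamma$.
Their main theorem gives convergence as $N\to\infty$ if the fitness
functions are uniformly Lipschitz and $2\sigma^2/\gamma<1$. The latter
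condition comes from the proof of uniqueness for the limit: the dual
process branches at a quadratic rate, and coalescence has to keep it from
exploding. For two alleles at each locus, they also compute the fixation
probability to first order in $\sigma^2/\gamma$. To this order, a mutator
is favoured in a population which starts in mutational balance.

Diffusions with white-noise selection are classical for two types
\citep{KL74}; see \citet{BCM} for L\'evy environments and \citet{BEK} for
a spatial two-type model. For general type spaces, \citet{Jam} constructs
Fleming-Viot processes with a bounded c\`adl\`ag fitness process, so that
the integrated fitness is Lipschitz in time. \citet{CV} prove continuity
in the environment for a two-type Moran model whose cumulative
environment is non-decreasing and of pure jump type. These results do not
cover white-noise selection on a general type space, and we know of no
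work which removes the condition of \citet{BHP} there.

In Section~\ref{S2} we remove both the restriction on $\sigma^2/\gamma$
and the Lipschitz condition (Theorem~\ref{T1}). The method also yields a
Fleming-Viot process for every c\`adl\`ag path of integrated fitness, and
turns any functional limit theorem for the environment into one for the
population (Theorem~\ref{T2}). In Section~\ref{S3} we ask whether the
advantage of the mutator persists beyond weak selection. For symmetric
mutation it does, for all selection strengths and mutation rates
(Theorem~\ref{T3}). It can fail as soon as mutation produces one allele
more than twice as often as the other (Theorem~\ref{T4}). The case of a
smaller, non-zero bias is left open.

\begin{remark}[Notation]
Throughout, $E$ is a compact metric space, $\cC(E)$ is the space of
continuous real functions with the supremum norm $\|\cdot\|$, and $\cP$ is
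the compact space of probability measures on $E$. We write
$\langle x,f\rangle=\int f\,dx$ and
$C_x(f,g)=\langle x,fg\rangle-\langle x,f\rangle\langle x,g\rangle$.
Spaces of c\`adl\`ag paths carry the Skorohod topology, and $\Rightarrow$
denotes convergence in law. A \emph{covariance} is a continuous,
symmetric, positive semi-definite function $\chi$ on $E^2$. By Mercer's
theorem, it is a uniformly convergent sum $\sum_j e_j\otimes e_j$ with
$e_j\in\cC(E)$. Constants $c,C\in(0,\infty)$ may change from line to line.
\end{remark}

\section{A Fleming-Viot system with fluctuating selection of arbitrary strength}
\label{S2}
If selection with fitness function $z_t$ is the only force, a population
$x$ is transformed by time $t$ into $w_t\star x$, where
$w_t=\int_0^tz_s\,ds$ and
\[
 (w\star x)(dy):=\frac{e^{w(y)}\,x(dy)}{\langle x,e^w\rangle},
 \qquad w\in\cC(E),\ x\in\cP .
\]
Since $w\star(w'\star x)=(w+w')\star x$, only the integrated fitness
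matters, however fast $z_t$ fluctuates. We will use this in the presence
of resampling and mutation. Put $T_wF(x):=F(w\star x)$.

\begin{remark}[Assumptions]\label{R:ass}
Let $\sigma,\vartheta\geq0$, $\gamma>0$ and $\kappa:=\sigma^2/\gamma$.
Individuals mutate at rate $\vartheta$ according to a weakly continuous
stochastic kernel $\beta$ on $E$. Fitness functions are drawn from a law
$\nu$ on $\cC(E)$ with
\begin{equation}\label{eq:nu}
 \EE_\nu[\|Z\|^2]<\infty,\qquad \EE_\nu[Z(y)]=0\quad(y\in E).
\end{equation}
The model of \citet{BHP} has $E=[0,\vartheta]\times[0,1]$ and
\[
 \beta((u,v),\cdot)=\delta_u\otimes\big(\tfrac u\vartheta\,\beta_B(v,\cdot)
 +(1-\tfrac u\vartheta)\,\delta_v\big),
\]
where $\beta_B$ is the mutation kernel at the second locus. There, $Z$ is
an $L$-Lipschitz function of $v$, so the moment condition in \eqref{eq:nu}
says only that the covariance in their limiting generator is finite.
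\end{remark}

\begin{remark}[Test functions and operators]\label{R:op}
Let $\Pi$ be the algebra of polynomials
$\Phi^{n,\phi}(x)=\langle x^n,\phi\rangle$, $n\geq0$, $\phi\in\cC(E^n)$.
Let $\cD$ be the algebra of smooth functions of finitely many integrals
$\langle x,f\rangle$, $f\in\cC(E)$. Note that $T_w\cD=\cD$. For
$F\in\Pi\cup\cD$, denote by $\nabla_yF(x)$ and $\nabla^2_yF(x)$ the first
two derivatives of
$\varepsilon\mapsto F\big(\frac{x+\varepsilon\delta_y}{1+\varepsilon}\big)$
at $0$. Resampling, mutation and selection are given by
\begin{align*}
 \Gres F(x)&=\frac12\int x(dy)\,\nabla_y^2F(x),\\
 \Gmut F(x)&=\vartheta\int x(dy)\int\beta(y,dy')\,
   \big(\nabla_{y'}F(x)-\nabla_yF(x)\big),\\
 V_zF(x)&=\frac{d}{ds}F((sz)\star x)\Big|_{s=0},
\end{align*}
and we set $G^0:=\Gres+\Gmut$. Each unordered pair resamples at rate~1, as
in Section~3 of \citet{BHP}. Any other rate is obtained by a linear change
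of time.

With $z_k:=z(y_k)$, we have
$V_z\Phi^{n,\phi}(x)=\sum_{k\le n}\langle x^{n+1},\phi\cdot(z_k-z_{n+1})\rangle$.
By this formula and the chain rule, $V_z^2F(x)$ is the integral of
$z\otimes z$ against a signed measure on $E^2$ whose total variation is
bounded in $x$. For a covariance $\chi$, let $S_\chi F(x)$ be the integral
of $\chi$ against this measure. With $\chi_{k,l}:=\chi(y_k,y_l)$,
\begin{equation}\label{eq:S}
 S_\chi\Phi^{n,\phi}(x)=\sum_{k=1}^n\sum_{l=1}^{n+1}\big\langle x^{n+2},
 \phi\cdot(\chi_{k,l}-\chi_{k,n+2}-\chi_{n+1,l}+\chi_{n+1,n+2})\big\rangle .
\end{equation}
If $\chi=\sum_je_j\otimes e_j$, then $S_\chi F=\sum_jV_{e_j}^2F$ uniformly.
In particular, $S_\chi$ commutes with every $T_w$. If
$\chi=\EE_\nu[Z\otimes Z]$, then $S_\chi F=\EE_\nu[V_Z^2F]$, and
$\kappa S_\chi$ is the operator $\overline G^{\mathrm{sel}}$ of \citet{BHP}.
\end{remark}

\begin{remark}[Martingale problems]\label{R:mp}
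A $\cP$-valued process $Y$ solves the martingale problem for operators
$(L_t)$ if $F(Y_t)-\int_0^tL_sF(Y_s)\,ds$ is a martingale for all $F\in\Pi$.
For all operators below, one may equivalently use $\cD$, or the countable
set $\Pi_0$ of polynomials with rational coefficients in the integrals
$\langle x,f_i\rangle$, where $(f_i)$ is dense in $\cC(E)$. Indeed, $\phi$
is a uniform limit of sums of products, and a smooth function on a cube
is a $C^2$-limit of polynomials. Hence every $F\in\Pi\cup\cD$ is
approximated by elements of $\Pi_0$, together with $L_sF$, uniformly on
$\cP$ and for bounded $s$.
\end{remark}

\begin{definition}[Fast fluctuating selection]\label{D:N}
Starting from $(X_0^N,Z_0^N)$, the process $Z^N$ jumps at rate $N^2\gamma$
to independent draws from $\nu$. Given $X^N_0$ and $Z^N$, the process $X^N$
evolves between the jumps as the classical Fleming-Viot process
\citep{EK93} with generator $G^0+N\sigma V_{Z^N_t}$. Thus $(X^N,Z^N)$ has
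generator
\[
 G_NH(x,z)=(G^0+N\sigma V_z)H(\cdot,z)(x)
 +N^2\gamma\big(\EE_\nu[H(x,Z)]-H(x,z)\big).
\]
\end{definition}

\begin{theorem}[Convergence for all selection intensities]\label{T1}\mbox{}
\begin{enumerate}
\item For every covariance $\chi$, every $\kappa\geq0$ and every initial
law, the martingale problem for
\[ G:=\Gres+\Gmut+\kappa S_\chi \]
is well-posed. Its solution is a Feller process with continuous paths.
\item Let $\sigma\geq0$ and $\gamma>0$ be arbitrary. Assume \eqref{eq:nu},
$X_0^N\Rightarrow X_0$ and $\sup_N\EE[\|Z_0^N\|^2]<\infty$. Then
$X^N\Rightarrow X$, where $X$ is the solution started in $X_0$ for
$\kappa=\sigma^2/\gamma$ and $\chi=\EE_\nu[Z\otimes Z]$.
\end{enumerate}
\end{theorem}

For the second result, let $\mathbb W$ be the space of c\`adl\`ag paths
$w:[0,\infty)\to\cC(E)$ with $w_0=0$. For $g\in\cC(E)$, put
$A_g:=T_gG^0T_{-g}$.

\begin{definition}[General environments]\label{D:w}
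A Fleming-Viot process with integrated fitness $w\in\mathbb W$ is a process
$X_t=w_t\star Y_t$, where $Y$ is a continuous solution of the martingale
problem for $(A_{w_t})_{t\geq0}$.
\end{definition}

\begin{theorem}[Continuity in the environment]\label{T2}
For all $x\in\cP$ and $w\in\mathbb W$, there is a Fleming-Viot process with
integrated fitness $w$ started in $x$, and its law $P_{x,w}$ is unique. If
$w_t=\int_0^tz_s\,ds$ with $z$ piecewise constant, it is the classical
process with generator $G^0+V_{z_t}$. The map $(x,w)\mapsto P_{x,w}$ is
weakly continuous.

In particular, suppose that $(X_0^N,W^N)\Rightarrow(X_0,W)$ in
$\cP\times\mathbb W$, and let $X^N$ and $X$ have the conditional laws
$P_{X_0^N,W^N}$ and $P_{X_0,W}$. Then $X^N\Rightarrow X$.
\end{theorem}

Here $W$ need not be Markov or a semimartingale. For example, it may be a
fractional Brownian motion with any Hurst index.

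\begin{remark}[Ideas and tools]\label{R:tools}
Passing from $X$ to $Y$ is a transformation in the spirit of
\citet{Doss} and \citet{Suss}. It removes selection and makes the
resampling rate depend on the types. While $w$ varies little, this is a
small perturbation of $\Gres$, whatever the speed of $w$. We control it by
an estimate on moments, related to the perturbation approach to
Fleming-Viot operators of \citet{DM}. For Theorem~\ref{T1}, we remove
finitely many modes of the noise in this way and treat the remaining ones
as a second small perturbation. Convergence then follows with perturbed
test functions, whose first-order term is the one used by \citet{BHP}.

We need two facts from \citet{EK86}.
\begin{enumerate}
\item[(a)] (Theorems 3.9.1 and 3.9.4.) Continuous $\cP$-valued processes
$Y^N$ are tight if, for every $F\in\Pi$, there is an adapted decomposition
$F(Y^N_t)=M^N_t+\int_0^ta^N_s\,ds+R_t^N$ with a martingale $M^N$, such that
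for every $T$, the $a^N$ are uniformly bounded on $[0,T]$ and
$\EE[\sup_{t\le T}|R^N_t|]\to0$.
\item[(b)] (Theorems 4.5.4 and 4.4.2.) If a densely defined operator on
$\cC(\cP)$ vanishes on constants and satisfies the positive maximum
principle, its martingale problem has a solution for every initial law. If
the problem is well-posed, the solution is Markov.
\end{enumerate}
\end{remark}

\noindent From now on, $\varepsilon_0:=10^{-3}$.

\begin{lemma}[The transformed generator]\label{L:A}
For $g\in\cC(E)$ and $F\in\cD$,
\begin{equation}\label{eq:A}
\begin{aligned}
 A_gF(x)&=\frac12\iint x(dy)\,x(dy')\,e^{g(y')-g(y)}\,\nabla_y^2F(x)\\
 &\qquad+\vartheta\int x(dy)\int\beta(y,dy')
 \big(e^{g(y)-g(y')}\nabla_{y'}F(x)-\nabla_yF(x)\big).
\end{aligned}
\end{equation}
We use this formula also for $F\in\Pi$. If $\|g\|,\|\chi\|\le\varepsilon_0$,
$n\geq1$ and $\|\phi\|\le1$, then
\begin{equation}\label{eq:hier}
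 (A_g+S_\chi)\Phi^{n,\phi}=\binom n2\big(\Phi^{n-1,\phi'}-\Phi^{n,\phi}\big)
 +\Phi^{n+2,\phi''},
\end{equation}
where $\|\phi'\|\le1$ and $\|\phi''\|\le b_n:=n^2/100+(1+6\vartheta)n$.
\end{lemma}

\begin{proof}
Put $\rho(y)=\langle x,e^g\rangle e^{-g(y)}$ and $\tilde x=g\star x$. Then
$\tilde x(dy)=x(dy)/\rho(y)$ and
\[
 (-g)\star\frac{\tilde x+\varepsilon\delta_y}{1+\varepsilon}
 =\frac{x+\varepsilon\rho(y)\delta_y}{1+\varepsilon\rho(y)} .
\]
Hence $\nabla_y^k(T_{-g}F)(\tilde x)=\rho(y)^k\nabla_y^kF(x)$ for $k=1,2$,
which gives \eqref{eq:A}.

Let $\Phi=\Phi^{n,\phi}$. Write $\Phi_k(y)$ and $\Phi_{kl}(y)$ for the same
integral with the $k$th argument of $\phi$, respectively the $k$th and
$l$th arguments, fixed at $y$. Expanding in $\varepsilon$,
\[
 \nabla_y\Phi=\sum_k\Phi_k(y)-n\Phi,\qquad
 \nabla_y^2\Phi=\sum_{k\neq l}\Phi_{kl}(y)-2n\sum_k\Phi_k(y)+n(n+1)\Phi .
\]
Integration over $y$ shows that $\Gres\Phi$ has the form of the first term
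in \eqref{eq:hier}. The absolute values of the coefficients in the two
formulas add up to $2n$ and $4n^2$. By \eqref{eq:A} and \eqref{eq:S},
$(A_g+S_\chi-\Gres)\Phi$ is therefore of the form $\Phi^{n+2,\phi''}$ with
\[
 \|\phi''\|\le2n^2(e^{2\varepsilon_0}-1)+2n\vartheta(e^{2\varepsilon_0}+1)
 +4n(n+1)\varepsilon_0\le b_n.\qedhere
\]
\end{proof}

\begin{proposition}[Uniqueness in a fixed environment]\label{P:uni}
Let $w\in\mathbb W$ and let $\chi$ be a covariance with
$\|\chi\|\le\varepsilon_0$. Two continuous solutions $Y,Y'$ of the
martingale problem for $(A_{w_t}+S_\chi)_{t\geq0}$ with the same initial law
have the same law.
\end{proposition}

\begin{proof}
Fix $s<t$ and a measurable functional $H$ of the path up to time $s$ with
$|H|\le1$. For $u\geq s$ and $F\in\cC(\cP)$, put
\[ \Delta_u(F)=\EE[H(Y)F(Y_u)]-\EE[H(Y')F(Y'_u)]. \]
We show that $\Delta_s=0$ implies $\Delta_t=0$. The finite-dimensional
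distributions then agree, by induction on the number of time points.

Since $w$ is c\`adl\`ag, $[s,t)$ splits into finitely many intervals
$[s_i,s_{i+1})$ on which $\|w_u-w_{s_i}\|\le\varepsilon_0$. These can be
treated one after the other, so assume that there is only one. From
$(A_{w_u}+S_\chi)T_{w_s}=T_{w_s}(A_{w_u-w_s}+S_\chi)$ on $\cD$, we see that
$w_s\star Y$ and $w_s\star Y'$ solve the martingale problem for
$(A_{w_u-w_s}+S_\chi)_u$. We may thus assume $\|w_u\|\le\varepsilon_0$ on
$[s,t)$.

As $4/100<1/8$, there is $\lambda>0$ with
$4b_n\le\frac14\binom n2+\frac34\lambda$ for all $n\geq1$. Define
\[
 d_n=\sup_{s\le u\le t}\ \sup_{\|\phi\|\le1}
 e^{-\lambda(u-s)}|\Delta_u(\Phi^{n,\phi})|\le2,
 \qquad d=\sup_{n\geq0}2^{-n}d_n ,
\]
and note that $d_0=0$. For $n\geq1$ and $\|\phi\|\le1$, the function
$m(u)=\Delta_u(\Phi^{n,\phi})$ is absolutely continuous, $m(s)=0$, and by
\eqref{eq:hier},
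\[
 \Big|m'(u)+\binom n2m(u)\Big|\le
 e^{\lambda(u-s)}\Big(\binom n2d_{n-1}+b_nd_{n+2}\Big)
 \qquad\text{for almost all }u\in[s,t].
\]
Variation of constants gives
\[
 d_n\le\frac{\binom n2d_{n-1}+b_nd_{n+2}}{\binom n2+\lambda}
 \le2^nd\,\frac{\frac12\binom n2+4b_n}{\binom n2+\lambda}\le\frac34\,2^nd .
\]
Hence $d=0$. Since $\Pi$ is dense in $\cC(\cP)$, we obtain $\Delta_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Uniqueness is Proposition~\ref{P:uni} with $\chi=0$.

Let $w_t=\int_0^tz_s\,ds$ with $z$ piecewise constant, let $X$ be the
classical process, and put $Y_t=(-w_t)\star X_t$. For $F\in\cD$, the
functions $F_t=T_{-w_t}F$ satisfy $\partial_tF_t=-V_{z_t}F_t$. Moreover,
$F_t$, $V_{z_t}F_t$ and $G^0F_t$ are jointly continuous in time and state
between the jumps of $z$. Therefore
\[
 F_t(X_t)-\int_0^t(\partial_s+G^0+V_{z_s})F_s(X_s)\,ds
 =F(Y_t)-\int_0^tA_{w_s}F(Y_s)\,ds
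\]
is a martingale, and $X$ satisfies Definition~\ref{D:w}.

Next, let $x^N\to x$. Let $w^N,w\in\mathbb W$ be uniformly bounded on
bounded intervals, with $w^N_t\to w_t$ for almost all $t$. Suppose that
$Y^N$ is a continuous solution for $(A_{w^N_t})$ started in $x^N$. By
\eqref{eq:A}, $\|A_gF\|\le C_Fe^{2\|g\|}$, so $(Y^N)$ is tight by
Remark~\ref{R:tools}(a). Also by \eqref{eq:A}, and dominated convergence,
$\int_0^T\|A_{w^N_s}F-A_{w_s}F\|\,ds\to0$. Every limit point thus solves
the martingale problem for $(A_{w_t})$ started in $x$. By uniqueness, $Y^N$
converges in law to this solution.

Taking for $w^N$ the linear interpolation of $w$ on the grid of mesh $1/N$
proves existence. The previous paragraph also applies whenever $w^N\to w$
in $\mathbb W$. The map $(w,y)\mapsto(w_t\star y_t)_{t\geq0}$ is continuous
on the product of $\mathbb W$ and the space of continuous $\cP$-valued
paths, so $P_{x^N,w^N}\to P_{x,w}$ weakly. The last assertion follows
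because $(x,w)\mapsto\int\Psi\,dP_{x,w}$ is bounded and continuous for every
bounded continuous path functional $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Write $2\kappa\chi=\sum_{j\geq1}e_j\otimes e_j$ and $V_j=V_{e_j}$, so that
$G=G^0+\frac12\sum_jV_j^2$.

\medskip\noindent\emph{Step 1: Existence and path continuity.}
Let $F\in\Pi$ be maximal at $x$. Then $V_j^2F(x)\le0$, and
$\nabla_yF(x)\le0$ for all $y$. Since $\int x(dy)\nabla_yF(x)=0$, we have
$\nabla_yF(x)=0$, and hence $\nabla_y^2F(x)\le0$, for $x$-almost all $y$.
Thus $GF(x)\le0$, and solutions exist by Remark~\ref{R:tools}(b).

Let $X$ be any solution. For $F=\langle\cdot,f\rangle$ and $|a|\le\|f\|$, we
have $|G(F-a)^2|\le C$ and $|G(F-a)^4|\le C(F-a)^2$. This gives
$\EE[(F(X_t)-F(X_s))^4]\le C(t-s)^2$. By Kolmogorov's criterion, applied to
a countable dense set of $f$, we may take $X$ continuous.

\medskip\noindent\emph{Step 2: Recovering the environment.}
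The martingale parts $M^f$ of $\langle X,f\rangle$ satisfy
\[
 d[M^f,M^g]_t=\Big(C_{X_t}(f,g)+\sum_jC_{X_t}(f,e_j)\,C_{X_t}(g,e_j)\Big)dt .
\]
The matrix $\Sigma_t=(C_{X_t}(e_j,e_k))_{j,k}$ is a non-negative operator on
$\ell^2$ with trace at most $2\kappa\|\chi\|$. Hence $M=(M^{e_k})_k$ is a
square-integrable $\ell^2$-valued martingale with covariation
$(\Sigma_t+\Sigma_t^2)\,dt$. Enlarge the filtered probability space by a
sequence $\tilde B$ of independent Brownian motions, independent of $X$,
and define $B=(B^j)_{j\geq1}$ coordinatewise by
\[
 B_0=0,\qquad dB_t=(1+\Sigma_t)^{-1}dM_t+(1+\Sigma_t)^{-1/2}d\tilde B_t .
\]
Its covariation is
$\big(\Sigma_t(1+\Sigma_t)^{-1}+(1+\Sigma_t)^{-1}\big)dt$, which is the
identity times $dt$. By L\'evy's theorem, the $B^j$ are independent Brownian
motions for the enlarged filtration $(\mathcal F_t)$. In particular, they
are independent of $X_0$. With $c^f_t=(C_{X_t}(f,e_j))_j\in\ell^2$, we have
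$d[M^f,M]_t=(1+\Sigma_t)c_t^f\,dt$, and therefore
\begin{equation}\label{eq:cross}
 d[M^f,B^j]_t=C_{X_t}(f,e_j)\,dt=\big(V_j\langle\cdot,f\rangle\big)(X_t)\,dt .
\end{equation}

\medskip\noindent\emph{Step 3: Removing finitely many modes.}
Choose $m$, depending only on $(e_j)$, such that
$\chi'=\frac12\sum_{j>m}e_j\otimes e_j$ has $\|\chi'\|\le\varepsilon_0$. From
now on $B=(B^1,\dots,B^m)$, and $b\cdot e=\sum_{j\le m}b_je_j$ for
$b\in\mathbb R^m$. Set
\[
 W_t=B_t\cdot e,\qquad Y_t=(-W_t)\star X_t,\qquad
 \hat G=G^0+S_{\chi'}+\frac12\sum_{j\le m}(V_j+\partial_{b_j})^2 .
\]
Let $K(x,b)$ be a smooth function of $b$ and finitely many integrals
$\langle x,f\rangle$. By It\^o's formula and \eqref{eq:cross},
\begin{equation}\label{eq:ito}
 M^K_t:=K(X_t,B_t)-\int_0^t\hat GK(X_s,B_s)\,ds,\qquad
 M^K_tB^j_t-\int_0^t(V_j+\partial_{b_j})K(X_s,B_s)\,ds
\end{equation}
are local martingales. This extends to $K(x,b)=F((-b\cdot e)\star x)$ with
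$F\in\cD$. To see this, replace the exponential in the definition of $\star$
by its Taylor polynomials of even degree, which are positive. The
resulting functions are of the previous kind. They converge to $K$,
together with their images under $\hat G$ and $V_j+\partial_{b_j}$,
uniformly for bounded $b$. So we can pass to the limit after stopping $B$ at
the exit from a ball.

For this $K$ we have $(V_j+\partial_{b_j})K=0$ for $j\le m$. Since $S_{\chi'}$
commutes with $T_{-b\cdot e}$, \eqref{eq:ito} becomes
\[
 M^K_t=F(Y_t)-\int_0^t(A_{W_s}+S_{\chi'})F(Y_s)\,ds,\qquad [M^K,B^j]=0 .
\]
By \eqref{eq:A}, $|M^K_t|\le C(1+t)\exp(C\sup_{s\le t}|B_s|)$, so $M^K$ is a
square-integrable martingale.

\medskip\noindent\emph{Step 4: Uniqueness and the Feller property.}
Let $\zeta$ be bounded and $\sigma(B)$-measurable. By It\^o's representation
theorem, $\zeta_t=\EE[\zeta\,|\,\mathcal F_t]$ is a constant plus a stochastic
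integral with respect to $B$. Hence $M_t^K\zeta_t$ is a martingale. For
$s<t$ and bounded $\mathcal F_s$-measurable $H$, we get
\[
 \EE[(M^K_t-M^K_s)H\zeta]=\EE[(M^K_t\zeta_t-M^K_s\zeta_s)H]=0 .
\]
Thus $M^K$ remains a martingale given $(X_0,B)$. By Remark~\ref{R:mp} and
path continuity, countably many such identities characterize the
martingale problem. So, almost surely, the regular conditional law of $Y$
given $(X_0,B)$ solves the martingale problem for $(A_{W_t}+S_{\chi'})$
started in $X_0$.

For two solutions $X$ with the same initial law, the pairs $(X_0,B)$ have
the same law. By Proposition~\ref{P:uni}, the conditional laws of $Y$ agree
almost everywhere. Hence the law of $X=W\star Y$ is unique, and $X$ is
Markov. If $x^N\to x$, the solutions started in $x^N$ are tight by
Remark~\ref{R:tools}(a), and every limit point is the solution started in
$x$. This gives the Feller property and proves part~1.

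\medskip\noindent\emph{Step 5: Convergence.}
For $F\in\Pi$, put $\iota_N(z)=1_{\{\|z\|\le\sqrt N\}}$ and
\[
 H_N(\cdot,z)=F+\frac{\sigma}{N\gamma}V_zF
 +\frac{\kappa}{N^2\gamma}\,\iota_N(z)V_z^2F .
\]
Then $|H_N-F|\le C(1+\|z\|)/N$. Using $\EE_\nu[V_ZF]=0$ and
$\EE_\nu[V_Z^2F]=S_\chi F$, we compute
\begin{align*}
 G_NH_N-GF&=\kappa(1-\iota_N(z))V_z^2F-\kappa\,\EE_\nu[(1-\iota_N(Z))V_Z^2F]\\
 &\qquad+\frac\sigma{N\gamma}G^0V_zF
 +\frac{\kappa}{N^2\gamma}\iota_N(z)(G^0+N\sigma V_z)V_z^2F .
\end{align*}
Let $\tau_N=\EE_\nu[(1-\iota_N(Z))\|Z\|^2]$, which tends to $0$. The last
display is bounded in absolute value by $C\eta_N(z)$, where
\[ \eta_N(z)=(1-\iota_N(z))\|z\|^2+\tau_N+(1+\|z\|^2)/\sqrt N . \]
Separating the time before the first jump of $Z^N$, we find
\begin{align*}
 \EE\int_0^T\eta_N(Z^N_s)\,ds&\le T\,\EE_\nu[\eta_N(Z)]
   +\frac{\EE[\eta_N(Z_0^N)]}{N^2\gamma}\longrightarrow0,\\
 \EE\Big[\sup_{t\le T}\|Z_t^N\|^2\Big]&\le\EE[\|Z_0^N\|^2]+N+N^2\gamma T\tau_N=o(N^2).
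\end{align*}
These bounds show that the local martingale
$H_N(X_t^N,Z_t^N)-\int_0^tG_NH_N(X_s^N,Z_s^N)\,ds$ is a martingale. They also
show that it differs from $F(X^N_t)-\int_0^tGF(X_s^N)\,ds$ by a process whose
supremum over $[0,T]$ tends to $0$ in $L^1$. Hence $(X^N)$ is tight by
Remark~\ref{R:tools}(a), and every limit point solves the martingale
problem for $G$. Part~1 completes the proof.
\end{proof}

\section{Application to two bi-allelic loci}
\label{S3}
Let $E=\{\ell,h\}\times\{0,1\}$, with type frequencies $x_{ai}$ and marginals
$x_\ell,x_h$ and $x_0,x_1$. Carriers of the modifier allele $a$ mutate at
rate $\vartheta_a$, where $0\le\vartheta_\ell\le\vartheta_h$. A mutation yields
allele $0$ with probability $r$ and allele $1$ otherwise. Take
$\nu=\frac12(\delta_z+\delta_{-z})$ with $z(a,0)=\frac12=-z(a,1)$. By
Theorem~\ref{T1}, for every $\kappa=\sigma^2/\gamma$ the frequencies converge
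to the diffusion $X$ with generator $G=\Gres+\Gmut+\kappa V^2$. Here
$\Gres=\frac12\sum_{y,y'\in E}x_y(\delta_{yy'}-x_{y'})\partial_y\partial_{y'}$,
while $\Gmut$ and $V=V_z$ are the first-order operators with
\[
 \Gmut x_{a0}=-\Gmut x_{a1}=\vartheta_a(rx_a-x_{a0}),\qquad
 Vx_{a0}=x_{a0}x_1,\qquad Vx_{a1}=-x_{a1}x_0 .
\]
Thus Theorem~2 of \citet{BHP} also holds without the condition
$2\sigma^2/\gamma<1$.

We use the linkage disequilibrium $D$ and the frequency difference $U$,
\[ D=x_{h0}x_{\ell1}-x_{h1}x_{\ell0},\qquad U=x_0-x_1 . \]
They satisfy $|D|\le x_hx_\ell$ and
\begin{equation}\label{eq:V}
 Vx_h=D,\qquad VD=-UD,\qquad VU=\tfrac12(1-U^2),\qquad Gx_h=-\kappa UD .
\end{equation}
By Lemma~\ref{L:abs} below, $X_h(\infty)\in\{0,1\}$ exists. We study
$\Fix(x):=\mathbb P_x(X_h(\infty)=1)$ for $\kappa>0$.

Consider the Markov chain on $\{0,1,2,\dots\}$ with transitions
\[
 n\to\begin{cases}
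 n+1&\text{at rate }\kappa(2n+1),\\
 n-1&\text{at rate }(\kappa+2)(2n+1),\text{ if }n\geq1,\\
 0&\text{at rate }2(\vartheta_h+\vartheta_\ell).
 \end{cases}
\]
It is irreducible, and positive recurrent by comparison with the
birth-death chain without the last transition. Let $(\pi_n)$ be its
stationary law, and put
\[ c_n=\sum_{k>n}\pi_k>0,\qquad f(u)=\sum_{n\geq0}c_nu^{2n+1}. \]
Balancing the flow between $\{0,\dots,n-1\}$ and its complement gives
\begin{equation}\label{eq:bal}
 \kappa(2n-1)\pi_{n-1}=(\kappa+2)(2n+1)\pi_n+2(\vartheta_h+\vartheta_\ell)c_{n-1},
 \qquad n\geq1 .
\end{equation}
In particular $\pi_n\le(\kappa/(\kappa+2))^n$, so $f$ is analytic near $[-1,1]$.

\begin{theorem}[Symmetric mutation favours the mutator]\label{T3}
Let $r=\frac12$, $\kappa>0$ and $0\le\vartheta_\ell\le\vartheta_h$. There is
$c=c(\kappa,\vartheta_\ell,\vartheta_h)>0$ such that, for every initial state $x$,
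\[
 \Fix(x)\geq x_h-2Df(U)+c\,(\vartheta_h-\vartheta_\ell)\,x_hx_\ell ,
\]
with equality if $\vartheta_h=\vartheta_\ell$. In particular, $\Fix(x)>x_h$
whenever $\vartheta_h>\vartheta_\ell$, $0<x_h<1$ and the population starts in
linkage equilibrium, i.e.\ $D=0$.
\end{theorem}

\begin{theorem}[Biased mutation can reverse the advantage]\label{T4}
Let $0<r<1$, $\kappa>0$ and $\vartheta_\ell=0$. Start in mutational balance,
i.e.\ $x_{h0}=rx_h$ and $x_{\ell0}=rx_\ell$. With $\rho=\min(r,1-r)$,
$\alpha=\rho/(1-\rho)$ and $v=2\kappa(1-\rho)^2$,
\[
 \liminf_{x_\ell\downarrow0}\ \liminf_{\vartheta_h\to\infty}\
 \frac{1-\Fix(x)}{x_\ell}\ \geq\ \frac{\rho\,\alpha\,v}{(1+v)^{2\alpha}} .
\]
If $r\notin[\frac13,\frac23]$, the right hand side tends to infinity with
$\kappa$. For such $r$ and every sufficiently large $\kappa$, there are
therefore $\vartheta_h>0$ and $x_h\in(0,1)$ with $\Fix(x)<x_h$.
\end{theorem}

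\begin{remark}[Comparison with weak selection]
For a start in mutational balance, Theorem~3 of \citet{BHP} reads
\[
 \Fix(x)=x_h+\kappa\,x_hx_\ell\,
 \frac{4r(1-r)(\vartheta_h-\vartheta_\ell)}{(3+2\vartheta_\ell)(3+2\vartheta_h)}
 +o(\kappa),\qquad\kappa\to0 .
\]
By Theorem~\ref{T3}, the sign of this correction is correct for all
$\kappa$ if $r=\frac12$. By Theorem~\ref{T4}, it need not be if
$r\notin[\frac13,\frac23]$. We do not know whether a reversal can occur
for the remaining values of $r$.

As a check, let $r=\frac12$ and $\vartheta_h=\vartheta_\ell=\vartheta$. Then
\eqref{eq:bal} gives $c_0=\kappa/(6+4\vartheta)+O(\kappa^2)$, so
Theorem~\ref{T3} yields $\Fix(x)=x_h-\kappa DU/(3+2\vartheta)+O(\kappa^2)$.
This agrees with the general first-order formula of \citet{BHP}.
\end{remark}

\begin{remark}[Origin of the test function]
The proof of Theorem~\ref{T3} shows that the exact fixation probability
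for two modifier alleles with the common rate
$(\vartheta_h+\vartheta_\ell)/2$ is subharmonic when the rates differ. Its
form is modelled on the common ancestor type distribution under constant
selection \citep{Fea,Tay}, whose coefficients are also tail probabilities
of a Markov chain \citep{LKBW}. Powers of $U$ are used as duality functions
for fluctuating selection by \citet{BEK}.
\end{remark}

\begin{lemma}[Loss of polymorphism]\label{L:abs}
Let $\xi=X_h$, or let $\vartheta_\ell=0$ and $\xi=X_{\ell0}$. There are
$c,C>0$, depending only on $\kappa$, with
\[ \EE[\xi_t(1-\xi_t)]\le Ce^{-ct}\,\xi_0(1-\xi_0). \]
Moreover, $\xi_t$ converges almost surely to a limit in $\{0,1\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, or by $Gx_{\ell0}=-\kappa Ux_{\ell0}x_1$, the drift of $\xi$
is at most $\kappa\xi(1-\xi)$ in absolute value. Its quadratic variation
grows at rate at least $\xi(1-\xi)$. Put $K=2\kappa+2$ and
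$\psi(s)=\cosh(K/2)-\cosh(K(s-\frac12))$. This function is concave, lies
between two positive multiples of $s(1-s)$ on $[0,1]$, and satisfies
$\frac12\psi''+\kappa|\psi'|\le-1$. Hence
$G\psi(\xi)\le-\xi(1-\xi)\le-c\,\psi(\xi)$, which proves the estimate. It
follows that the total variation of the drift part of $\xi$ is integrable.
The martingale part is then bounded in $L^1$, so $\xi_t$ converges. The
estimate identifies the possible limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\Psi=x_h-2Df(U)$, $\bar\vartheta=(\vartheta_h+\vartheta_\ell)/2$,
$\delta=(\vartheta_h-\vartheta_\ell)/2$ and
\[ k(u):=(1-u^2)f(u)=u-\sum_{n\geq0}\pi_nu^{2n+1}. \]

\noindent\emph{Step 1: Computing $G\Psi$.}
Under resampling alone, $D$ has drift $-D$, $U$ has no drift, and the
covariation rates of $(U,U)$ and $(D,U)$ are $1-U^2$ and $-2UD$. Together
with \eqref{eq:V}, this gives
\[
 \Gres(Df)=\tfrac12Dk'',\qquad V(Df)=\tfrac12Dk',\qquad
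 V^2(Df)=\tfrac14D\big((1-U^2)k'\big)',
\]
where all functions are evaluated at $U$. For mutation, put
$m_a=x_{a0}-x_{a1}$. Since $r=\frac12$, we have
$\Gmut m_a=-\vartheta_am_a$. Moreover, $U=m_h+m_\ell$ and
$2D=x_\ell m_h-x_hm_\ell$, or equivalently $m_h=x_hU+2D$ and
$m_\ell=x_\ell U-2D$. Therefore
\begin{align*}
 \Gmut U&=-\bar\vartheta U-\delta\big((x_h-x_\ell)U+4D\big),\\
 \Gmut D&=-\bar\vartheta D-\delta\big(x_hx_\ell U-(x_h-x_\ell)D\big).
\end{align*}
Collecting terms, $G\Psi=-\frac12DJ'(U)+2\delta R$, where
\begin{align*}
 J(u)&=\big(2+\kappa(1-u^2)\big)k'(u)-4\bar\vartheta uf(u)+\kappa u^2,\\
 R&=x_hx_\ell\,Uf+4D^2f'+(x_h-x_\ell)D\,(Uf'-f).
\end{align*}
For $n\geq1$, the coefficient of $u^{2n}$ in the even function $J$ is
\[ \kappa(2n-1)\pi_{n-1}-(\kappa+2)(2n+1)\pi_n-4\bar\vartheta c_{n-1}, \]
which vanishes by \eqref{eq:bal}. So $J$ is constant and
$G\Psi=(\vartheta_h-\vartheta_\ell)R$.

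\medskip\noindent\emph{Step 2: The sign of $R$.}
Exchanging the alleles $0$ and $1$ changes the signs of $U$ and $D$ and
leaves $R$ unchanged. We may thus assume $U\geq0$. Since $c_n>0$, we have
$f'\geq0$ and $Uf'-f\geq0$. The function $(1-u^2)f(u)/u=1-\sum_n\pi_nu^{2n}$
is non-increasing on $[0,1]$. Differentiating it gives
$(1-U^2)(Uf'-f)\le2U^2f$, and hence
\[ (1-U)(Uf'-f)\le\frac{2U}{1+U}\,Uf\le Uf . \]
Next, $D=x_{\ell1}-x_\ell x_1=x_hx_1-x_{h1}$, so
\[
 (x_h-x_\ell)D=x_hx_{\ell1}+x_\ell x_{h1}-2x_hx_\ell x_1
 \geq-x_hx_\ell x_1=-\tfrac12x_hx_\ell(1-U).
\]
The last term of $R$ is therefore at least $-\frac12x_hx_\ell Uf$, and
\begin{equation}\label{eq:R}
 R\geq\tfrac12x_hx_\ell\,Uf(U)\geq\tfrac12c_0\,x_hx_\ell\,U^2 .
\end{equation}

\medskip\noindent\emph{Step 3: Integration in time.}
By Lemma~\ref{L:abs} and $|D|\le x_hx_\ell$, we have
$\Psi(X_t)\to X_h(\infty)$ boundedly. Hence
\begin{equation}\label{eq:fix}
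 \Fix(x)=\Psi(x)+(\vartheta_h-\vartheta_\ell)\int_0^\infty\EE_x[R(X_t)]\,dt ,
\end{equation}
where the integral is finite because $R\le Cx_hx_\ell$. This settles the
case $\vartheta_h=\vartheta_\ell$.

Put $\varphi=x_hx_\ell$. Under $G$, the covariation rates of $(x_h,x_h)$ and
$(x_h,U)$ are $\varphi+2\kappa D^2$ and $D(2+\kappa(1-U^2))$, and that of
$(U,U)$ is at least $1-U^2$. Using $|D|\le\varphi$, we find
$C=C(\kappa,\vartheta_h)$ with
\[
 |G\varphi|\le C\varphi,\qquad
 G(\varphi U^2)\geq\varphi\,(1-C|U|)\geq\tfrac12\varphi-\tfrac12C^2\varphi U^2 .
\]
Take expectations and integrate over $[0,\infty)$. Since
$\EE_x[\varphi(X_t)]\to0$, we obtain
\[
 C^2\int_0^\infty\EE_x[(\varphi U^2)(X_t)]\,dt
 \geq\int_0^\infty\EE_x[\varphi(X_t)]\,dt\geq\frac{\varphi(x)}C .
\]
With \eqref{eq:R} and \eqref{eq:fix}, the theorem follows for $c=c_0/(2C^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
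By symmetry, assume $r=\rho\le\frac12$. All constants depend only on
$\kappa$ and $r$. Put $\xi=x_{\ell0}$ and $Q=x_{h0}-rx_h$. Then
\begin{equation}\label{eq:x1}
 x_1=(1-r)(1-\xi)+rx_{\ell1}-Q,\qquad x_{\ell1}+|Q|\le1-\xi .
\end{equation}
Define
\[
 \Theta(s)=\int_0^s\frac{v\,du}{1+vu(1-u)},\qquad
 \psi(s)=\frac{e^{\alpha\Theta(s)}-1}{e^{\alpha\Theta(1)}-1}.
\]
Then $\psi(0)=0$, $\psi(1)=1$ and $\big((1+vs(1-s))\psi'\big)'=\alpha v\psi'$.
Since $\vartheta_\ell=0$,
\[
 G\psi(\xi)=\tfrac12\xi(1-\xi)\psi''
 +\kappa\big(\xi^2x_1^2\,\psi''+\xi x_1(2x_1-1)\psi'\big).
\]
If $x_1$ is replaced by $(1-r)(1-\xi)$, the right hand side becomes
\[
 \tfrac12\xi(1-\xi)\Big(\big(1+v\xi(1-\xi)\big)\psi''+v(1-2\xi-\alpha)\psi'\Big)=0 .
\]
So \eqref{eq:x1} gives $|G\psi(\xi)|\le C\xi(x_{\ell1}+|Q|)$. Fixation of the
type $\ell0$ excludes fixation of $h$. By Lemma~\ref{L:abs},
\begin{equation}\label{eq:low}
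 1-\Fix(x)\geq\EE_x[\psi(\xi_\infty)]\geq\psi(rx_\ell)
 -C\int_0^\infty\big(\EE_x[\xi_t|Q_t|]+\EE_x[\xi_tX_{\ell1}(t)]\big)\,dt .
\end{equation}
By \eqref{eq:x1} and the same lemma, both terms of the integrand are at
most $Cx_\ell e^{-ct}$, uniformly in $\vartheta_h$.

For the first term, $GQ^2\le-2\vartheta_hQ^2+C$ and $Q_0=0$ imply
$\EE_x[Q_t^2]\le C/\vartheta_h$. Its integral therefore vanishes as
$\vartheta_h\to\infty$, by dominated convergence. For the second term,
\[
 G(x_{\ell0}x_{\ell1})=\big(-1+\tfrac\kappa2(3U^2-1)\big)x_{\ell0}x_{\ell1}
 \le\kappa\,x_{\ell0}x_{\ell1}.
\]
Hence its integral is at most
$x_\ell\int_0^\infty\min(x_\ell e^{\kappa t},Ce^{-ct})\,dt=o(x_\ell)$,
uniformly in $\vartheta_h$. By \eqref{eq:low}, the iterated limit in the
theorem is at least
\[ r\psi'(0)=\frac{r\alpha v}{e^{\alpha\Theta(1)}-1}. \]
Finally, $\frac1{1+vu(1-u)}\le\frac1{1+vu}+\frac1{1+v(1-u)}$ on $[0,1]$, so
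$\Theta(1)\le2\log(1+v)$. This proves the stated bound. It diverges as
$\kappa\to\infty$ if $\alpha<\frac12$, that is, if $\rho<\frac13$.
\end{proof}

\end{document}
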